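\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\KX}{K\langle X\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}

\title[Multilinear polynomials on $UT_n(K)$ over finite fields]{Images of multilinear polynomials on upper triangular matrices of arbitrary size over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{images of polynomials, multilinear polynomials, upper triangular matrices, finite fields, Fagundes--de Mello conjecture.}
\subjclass{16S50, 16R10, 15A54, 11T06}

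\begin{document}

\begin{abstract}
Let $f$ be a multilinear polynomial of commutator-degree $r$ over a field $K$, and let $J$ be the Jacobson radical of the algebra $UT_n(K)$ of upper triangular matrices. Gargate and de Mello showed that the image of $f$ on $UT_n(K)$ is $J^r$ when $K$ is infinite. The known extensions to finite fields require $|K|$ to grow with $n$. We remove the dependence on $n$: if $|K|\geq 10(r+1)^4$, then the image is $J^r$ for every $n$. Hence, for polynomials of a given degree, the Fagundes--de Mello conjecture holds in all sizes over all but finitely many fields. For $r=1$ we show that three elements suffice. Over an arbitrary field, we show that every element of $J^r$ is a sum of two values of $f$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field. The Lvov--Kaplansky conjecture predicts that the values of a multilinear polynomial on the matrix algebra $M_n(K)$ form a vector space. The same question has been asked for many other algebras, and an account of the subject is given in \cite{Survey}.

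For the algebra $UT_n(K)$ of $n\times n$ upper triangular matrices, the question was raised by Fagundes and de Mello \cite{FM}, who studied polynomials of degree at most four. Writing $J$ for the Jacobson radical of $UT_n(K)$, their conjecture takes the following form over an arbitrary field.

\begin{conjecture}\label{conj}
The image of a multilinear polynomial on $UT_n(K)$ is $J^r$ for some $r\geq 0$.
\end{conjecture}

Gargate and de Mello \cite{GM} proved the conjecture for infinite fields and identified the exponent $r$ as the \emph{commutator-degree} of the polynomial. Luo and Wang \cite{LW} proved it for $|K|>n(n-1)/2$, and Luo and Chen \cite{LC} for $|K|>n(n-1)/3$. When $r$ is taken into account, the hypotheses in \cite[Lemmas 3.6 and 3.7]{LC} are $|K|\geq n$ for $r=1$, and $|K|>r(2n-3r+1)/2$ for $2\leq r\leq n-2$. Thus, for a fixed polynomial with $r\geq1$ over a fixed finite field, each of these results covers only finitely many $n$. The reason is that the proofs use diagonal entries in general position, whereas a long diagonal over a finite field has repeated entries.

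This difficulty is absent for strictly upper triangular matrices, on which Fagundes \cite{Fagundes} described the images of multilinear polynomials over every field. Graded versions of the problem are studied in \cite{FK, SY}, and Waring type problems for polynomials that need not be multilinear in \cite{PP, CW}.

In this paper we obtain a hypothesis on the field that does not involve $n$. We prove (Theorem \ref{main}) that if $f$ is multilinear of commutator-degree $r$, then
\[
|K|\geq 10(r+1)^4\quad\Longrightarrow\quad f(UT_n(K))=J^r\ \text{ for every } n.
\]
In particular, Conjecture \ref{conj} holds for all $n$ and all polynomials of degree $m$ as soon as $|K|\geq (m+2)^4$. We do not settle the conjecture for all fields, but we prove two further results for small ones. For $r=1$ it is enough that $|K|\geq 3$, and no hypothesis is needed if $f$ is also proper. For any $r$ and any field, $J^r$ is the set of sums of two values of $f$.

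To prove the main theorem we use periodic diagonals, and try to solve the equation $f=A$ for one suitably chosen variable (Section 3). Because of the periodicity, this may fail in certain rows of each column. Those rows can be corrected by means of other variables, provided that the entries of the chosen variable near the diagonal satisfy some rank conditions. These entries obey linear recurrences, and the number of rank conditions grows with $n$. In Section 4 we meet all of them by conjugating $A$ by a diagonal matrix, whose entries are selected with the help of one auxiliary polynomial of degree less than $|K|$. The proof is completed in Section 5.

\section{Preliminaries}

Unless otherwise stated, $K$ is an arbitrary field and
\[
f=\sum_{\sigma\in S_m}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)}\in\KX
\]
is a nonzero multilinear polynomial. We write $UT_n=UT_n(K)$, and $f(UT_n)$ for the set of values of $f$ on $UT_n$. The matrix units are denoted by $E_{i,j}$, and $N=\sum_{i<n}E_{i,i+1}$. The $e$-th diagonal of a matrix $A$ consists of the entries $A_{i,i+e}$. So $J^r$ is the set of matrices with $A_{ij}=0$ for $j-i<r$, and $J^0=UT_n$.

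The \emph{commutator-degree} of $f$ is the largest $r$ such that $f$ lies in the T-ideal generated by $[x_1,x_2]\cdots[x_{2r-1},x_{2r}]$. Equivalently, $f$ is an identity of $UT_r$ but not of $UT_{r+1}$, where $UT_0=\{0\}$. For infinite fields this equivalence is in \cite[Section 3]{GM}. It holds over every field, because for a multilinear polynomial neither condition is affected by extending scalars. Clearly $2r\leq m$.

\begin{theorem}[\cite{GM}]\label{infinite}
If $K$ is infinite and $f$ has commutator-degree $r$, then $f(UT_n)=J^r$ for every $n$.
\end{theorem}

The inclusion $f(UT_n)\subseteq J^r$ holds over every field, since the entry $(i,j)$ of a value of $f$ is computed inside a diagonal block of size $j-i+1$. If $r=0$, then $\sum_\sigma\alpha_\sigma\neq0$, and equality follows by setting all variables but one equal to $1$. From now on we assume that $r\geq 1$. We will use that $f(UT_n)$ is invariant under conjugation by the invertible elements of $UT_n$, and also the following standard fact.

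\begin{lemma}\label{nonroot}
A nonzero commutative polynomial over $K$, whose degree in each variable is less than $|K|$, takes a nonzero value at some point with coordinates in $K$.
\end{lemma}

The letters $z_a$, $w_a$ and $w$ stand for vectors of $m$ commuting variables, such as $z_a=(z_a^{(1)},\dots,z_a^{(m)})$. We say that a polynomial in several such vectors is \emph{linear in $l$} if it is homogeneous of degree one in the set of their $l$-th coordinates, and \emph{free of $l$} if it does not involve these coordinates. The next lemma is a variant of \cite[Section 2]{Fagundes}, and is proved by the same idea.

\begin{lemma}\label{windows}
Let $F(z_0,\dots,z_k)\neq0$ be, for each $l$, either linear in $l$ or free of $l$. Then there are $d_1,d_2,\ldots\in K^m$ with $F(d_i,\dots,d_{i+k})\neq0$ for all $i\geq1$. If $F$ is not constant, the values $F(d_i,\dots,d_{i+k})$ can be prescribed arbitrarily in $K$.
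\end{lemma}

\begin{proof}
We use induction on the degree, the constant case being trivial. Let $F$ be linear in $l$, and let $a$ be the largest index with $F_a=\partial F/\partial z_a^{(l)}\neq0$. The polynomial $F_a$ is free of $l$. By induction, we can choose the coordinates other than the $l$-th so that $F_a(d_i,\dots,d_{i+k})\neq 0$ for all $i$. We then solve the $i$-th equation for $d_{i+a}^{(l)}$, successively for $i=1,2,\dots$.
\end{proof}

Let $\tau=(t_1,\dots,t_k)$ be a sequence of $k\geq0$ distinct elements of $\{1,\dots,m\}$. Consider the monomials of $f$ of the form $u_0x_{t_1}u_1\cdots x_{t_k}u_k$, where the $u_a$ are possibly empty words. We define
\[
p_\tau(z_0,\dots,z_k)=\sum\alpha_\sigma\, u_0(z_0)u_1(z_1)\cdots u_k(z_k),
\]
where the sum runs over these monomials, and $u_a(z_a)$ is obtained from $u_a$ by replacing each $x_l$ by $z_a^{(l)}$. This polynomial is free of $l$ if $l$ occurs in $\tau$, and linear in $l$ otherwise. The following lemma is contained in \cite[Proposition 2.1 and Lemma 3.3]{LC}. We include the short proof.

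\begin{lemma}\label{paths}
Let $X_1,\dots,X_m\in UT_n$ and $d_i=((X_1)_{ii},\dots,(X_m)_{ii})$. Then
\begin{equation}\label{path}
f(X_1,\dots,X_m)_{ij}=\sum_{k\geq0}\ \sum_{\substack{i=i_0<\dots<i_k=j\\ \tau=(t_1,\dots,t_k)}}
p_\tau(d_{i_0},\dots,d_{i_k})\prod_{a=1}^k (X_{t_a})_{i_{a-1},i_a}.
\end{equation}
If $f$ has commutator-degree $r$, then $p_\tau\neq0$ for some $\tau$ of length $r$.
\end{lemma}

\begin{proof}
To obtain \eqref{path}, expand the matrix products and group the terms according to their off-diagonal factors. In $UT_{k+1}$, take $X_{t_a}=E_{a,a+1}$ and the other matrices diagonal. The entry $(1,k+1)$ of the value of $f$ is then $p_\tau(d_1,\dots,d_{k+1})$. By Lemma \ref{nonroot}, it follows that $p_\tau=0$ whenever $k<r$. Since $f$ does not vanish on $UT_{r+1}$, formula \eqref{path} gives the last assertion.
\end{proof}

For $y$ not in $\tau$ and $0\leq a\leq k$, we write $\tau[a,y]=(t_1,\dots,t_a,y,t_{a+1},\dots,t_k)$. The second identity below is a form of the fundamental formula of Fox's free differential calculus \cite{Fox}.

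\begin{lemma}\label{identities}
With the above notation,
\begin{enumerate}
\item $\partial p_\tau/\partial z_a^{(y)}=p_{\tau[a,y]}(z_0,\dots,z_a,z_a,\dots,z_k)$;
\item $p_\tau(z_0,\dots,z_{k-1},w)-p_\tau(z_0,\dots,z_k)$ is equal to
\[
\sum_{y\notin\tau}p_{\tau[k,y]}(z_0,\dots,z_k,w)\,(w^{(y)}-z_k^{(y)}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (1) are the same sum over the monomials in which $x_y$ occurs in $u_a$. For (2), apply to each monomial the telescoping identity
\[
u_k(w)-u_k(z_k)=\sum_{u_k=u'x_yu''}u'(z_k)\,(w^{(y)}-z_k^{(y)})\,u''(w).\qedhere
\]
\end{proof}

\section{The Leading Form of a Multilinear Polynomial}

In this section we attach a commutative polynomial to $f$, and use it to select the variable for which the equation $f=A$ will be solved.

Let $f$ have commutator-degree $r\geq1$. By Lemma \ref{paths}, we can fix a set $T\subseteq\{1,\dots,m\}$ with $r$ elements such that $p_\tau\neq0$ for some ordering $\tau$ of $T$. Let $L$ be the complement of $T$. The sums over $\tau$ below run over all orderings $(t_1,\dots,t_r)$ of $T$.

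\begin{definition}
The \emph{leading form} of $f$ with respect to $T$ is
\[
\Phi(z_0,\dots,z_r)=\sum_\tau p_\tau(z_0,\dots,z_r)\prod_{b=1}^r z_{b-1}^{(t_b)}.
\]
For $y\in L$ and $0\leq a\leq r$, we also define
\[
C_a^y(z_0,\dots,z_a;w_a,\dots,w_r)=\sum_\tau p_{\tau[a,y]}(z_0,\dots,z_a,w_a,\dots,w_r)
\prod_{b\leq a}z_{b-1}^{(t_b)}\prod_{b>a}w_{b-1}^{(t_b)}.
\]
\end{definition}

We have $\Phi\neq0$, since the $p_\tau$ are free of the elements of $T$ and are multiplied by distinct monomials. The form $\Phi$ is linear in every $l$, while $C_a^y$ is free of $y$ and linear in every other $l$. Lemma \ref{identities} gives
\begin{gather}
\partial\Phi/\partial z_a^{(y)}=C_a^y(z_0,\dots,z_a;z_a,\dots,z_r),\label{der}\\
\Phi(z_0,\dots,z_{r-1},w)-\Phi(z_0,\dots,z_r)=\sum_{y\in L}C_r^y(z_0,\dots,z_r;w)\,(w^{(y)}-z_r^{(y)}).\label{fox}
\end{gather}

Setting $x_y=1$, for some $y\in L$, produces a multilinear polynomial whose image is contained in that of $f$. It replaces $\Phi$ by $\sum_a\partial\Phi/\partial z_a^{(y)}$. If this sum is nonzero, the new polynomial still has commutator-degree $r$. We may therefore repeat this operation as long as the leading form remains nonzero. So, in proving that $f(UT_n)=J^r$, we may assume that
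\begin{equation}\label{reduced}
\sum_{a=0}^r\partial\Phi/\partial z_a^{(y)}=0\quad\text{for every } y\in L.
\end{equation}
In this case we say that $f$ is \emph{reduced}. We first dispose of an easy case.

\begin{lemma}\label{easy}
If $\Phi$ does not depend on $z_r$, then $f(UT_n)=J^r$ for every $n$.
\end{lemma}

\begin{proof}
Take an ordering $\tau$ of $T$ with $p_\tau\neq0$, and let $t$ be its last element. Then $F=\partial\Phi/\partial z_{r-1}^{(t)}$ is a nonzero polynomial in $z_0,\dots,z_{r-1}$. By Lemma \ref{windows}, there are vectors $d_i$ with $F(d_i,\dots,d_{i+r-1})\neq0$ for all $i$. Let $\Delta_l=\sum_i d_i^{(l)}E_{i,i}$. We substitute $\Delta_l$ for $x_l$ if $l\in L$, $\Delta_lN$ for $x_l$ if $l\in T\setminus\{t\}$, and an unknown $Y\in J$ for $x_t$. By \eqref{path}, for $j-i\geq r$ the entry $(i,j)$ of the result is
\[
F(d_i,\dots,d_{i+r-1})\,Y_{i+r-1,j}
\]
plus terms involving only earlier columns of $Y$. Solving column by column, we obtain any element of $J^r$.
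\end{proof}

In the remaining case, the variable we need is given by the main result of this section.

\begin{proposition}\label{choice}
Suppose that $f$ is reduced and that $\Phi$ depends on $z_r$. Then there is $y\in L$ with the following properties.
\begin{enumerate}
\item $C_r^y(z_0,\dots,z_r;z_r)\neq0$.
\item If $0\leq s<r$ and $C_r^y(z_0,\dots,z_r;z_s)=0$, then for some $a<r$ we have
\begin{equation}\label{rescue}
C_a^y(z_0,\dots,z_a;w_a,\dots,w_{r-1},z_s)\neq0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be the set of all $s\in\{0,\dots,r-1\}$ such that $\Phi(z_0,\dots,z_{r-1},z_s)=0$. For any $y\in L$, linearity in $y$ and \eqref{reduced} give
\[
\Phi=\sum_{a<r}(z_a^{(y)}-z_r^{(y)})\,\partial\Phi/\partial z_a^{(y)}.
\]
If $s\notin Z$, one of the derivatives on the right remains nonzero when $z_r$ is replaced by $z_s$. By \eqref{der}, the resulting polynomial is a specialization of the one in \eqref{rescue}. Hence (2) holds for every $s\notin Z$, whatever $y$ is. If $Z$ is empty, it is enough to choose $y$ with $\partial\Phi/\partial z_r^{(y)}\neq0$. Such a $y$ belongs to $L$, and satisfies (1) by \eqref{der}.

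Now assume that $Z$ is not empty, and let $s_0$ be its least element. For $Q\subseteq L$, let $\Phi_Q$ be the result of substituting $z_{s_0}^{(l)}$ for $z_r^{(l)}$ in $\Phi$, for all $l\in Q$. Choose $Q$ maximal with $\Phi_Q\neq0$. Taking $w=z_{s_0}$ in \eqref{fox}, we get
\[
\Phi=\sum_{y\in L}C_r^y(z_0,\dots,z_r;z_{s_0})\,(z_r^{(y)}-z_{s_0}^{(y)}).
\]
The substitution defining $\Phi_Q$ kills the summands with $y\in Q$. So there is $y\in L\setminus Q$ with $C_r^y(z_0,\dots,z_r;z_{s_0})\neq0$. We show that this $y$ has the required properties.

By maximality, $\Phi_{Q\cup\{y\}}=0$. Since $\Phi_Q$ is linear in $y$, it is the product of $z_r^{(y)}-z_{s_0}^{(y)}$ and a nonzero polynomial free of $y$. Therefore $\partial\Phi/\partial z_r^{(y)}$ and $\partial\Phi/\partial z_{s_0}^{(y)}$ are nonzero. By \eqref{der}, this proves (1) and shows that $C_{s_0}^y\neq0$.

It remains to check (2). If $s<s_0$, then $s\notin Z$. If $s=s_0$, the hypothesis of (2) is not satisfied. If $s>s_0$, we take $a=s_0$. In this case the polynomial in \eqref{rescue} is obtained from $C_{s_0}^y$ by renaming its last argument, so it is nonzero.
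\end{proof}

\section{Linear Recurrences with Periodic Coefficients}

Throughout this section, $f$ and $y$ are as in Proposition \ref{choice}, and $K$ is a finite field with $q\geq10(r+1)^4$ elements. We write $C_a=C_a^y$ and set
\[
\cS=\{s\mid 0\leq s<r,\ C_r(z_0,\dots,z_r;z_s)=0\},\qquad \mu=\min\{a\mid C_a\neq0\}.
\]
By Proposition \ref{choice}(1), \eqref{der} and \eqref{reduced}, we have $\mu<r$. We also fix the constants
\[
\Lambda=4(r^2+r+1),\qquad D=\Lambda+2r-1,\qquad P=2D+r+1.
\]
For a sequence $(d_i)_{i\in\mathbb Z}$ in $K^m$, we define
\begin{align*}
c_a(i,e)&=C_a(d_i,\dots,d_{i+a};d_{i+a+e},\dots,d_{i+r+e}) &&(0\leq a\leq r),\\
g_a(i,e,s)&=C_a(d_i,\dots,d_{i+a};d_{i+a+e},\dots,d_{i+r+e-1},d_{i+s}) &&(0\leq a<r).
\end{align*}

\begin{lemma}\label{periodic}
There is a sequence $(d_i)$ with $d_{i+P}=d_i$ such that, for all $i$,
\begin{enumerate}
\item $C_r(d_i,\dots,d_{i+r};d_j)\neq0$, unless $j-i$ is congruent modulo $P$ to an element of $\cS$;
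\item $c_\mu(i,e)\neq0$ for $r<e\leq D$;
\item for $r<e\leq D$ and $s\in\cS$, there is $a$ with $\mu\leq a<r$ and $g_a(i,e,s)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the $d_i$, for $i\in\mathbb Z/P\mathbb Z$, as vectors of independent variables. For each $s\in\cS$ fix an index $a$ satisfying \eqref{rescue}; necessarily $a\geq\mu$. The polynomials in (1) are nonzero by Proposition \ref{choice}(1) and the definition of $\cS$. For $r<e\leq D$, the indices $i,\dots,i+r$ and $i+e,\dots,i+e+r$ are distinct modulo $P$. So the polynomials in (2) and (3) are obtained from $C_\mu$ and from \eqref{rescue} by renaming variables, and they are nonzero too.

These polynomials form at most $P+(r+1)(D-r)$ families, each obtained by letting $i$ run over $\mathbb Z/P\mathbb Z$. Every polynomial has degree at most one in each scalar variable, and involves at most $r+2$ of the vectors $d_i$. Thus a scalar variable occurs in at most $r+2$ members of each family. Its degree in the product of all the polynomials is therefore at most
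\[
(r+2)\bigl(P+(r+1)(D-r)\bigr)=4r^4+25r^3+55r^2+52r+20<10(r+1)^4.
\]
Now we apply Lemma \ref{nonroot}.
\end{proof}

We fix such a sequence. Observe that (1) gives $c_r(i,e)\neq0$ for $0\leq e\leq D$, because $r\leq r+e<P$.

By an \emph{array} we mean a family $\eta=(\eta^{(e)})_{r<e\leq D}$ of sequences $\eta^{(e)}=(\eta^{(e)}_i)_{i\in\mathbb Z}$ in $K$. For an array $\eta$ and $v\in\mathbb Z$, let $M_v(\eta)$ be the $|\cS|\times\Lambda$ matrix with rows indexed by $s\in\cS$, columns indexed by $\kappa\in\{2r,\dots,D\}$, and entries
\begin{equation}\label{M}
M_v(\eta)_{s,\kappa}=\sum_{a=\mu}^{r-1}g_a(v-s,e,s)\,\eta^{(e)}_{v-s+a},\qquad\text{where } e=\kappa+s-r+1.
\end{equation}
Here $r<e\leq D$, so the entries are defined. Note that $M_v(\eta)$ involves only the terms $\eta_k^{(e)}$ with
\begin{equation}\label{range}
v-r+1+\mu\leq k\leq v+r-1.
\end{equation}
We want all these matrices to have linearly independent rows. If $\cS$ is empty, this condition is vacuous.

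Let $\cH$ be the vector space of all arrays satisfying the homogeneous recurrences
\[
\sum_{a=\mu}^r c_a(i,e)\,\eta^{(e)}_{i+a}=0\qquad(i\in\mathbb Z,\ r<e\leq D).
\]
It is the direct sum of the solution spaces $\cH_e$ of the individual recurrences. The extreme coefficients $c_\mu(i,e)$ and $c_r(i,e)$ never vanish. Hence, for any $i$, the terms with indices $i+\mu,\dots,i+r-1$ of an element of $\cH_e$ can be prescribed arbitrarily, and they determine that element. In particular, $\dim\cH_e=r-\mu$.

The next lemma uses the dimension count of the polynomial method, as in \cite{Dvir}.

\begin{lemma}\label{Psi}
There is a polynomial function $\Psi$ on $\cH$, of total degree at most $q-r^2-1$ and not identically zero, with the following property: if $\Psi(h)\neq0$, then the rows of $M_v(h)$ are linearly independent for every $v\in\mathbb Z$.
\end{lemma}

\begin{proof}
For $v\in\mathbb Z$ and a nonzero row vector $\varphi\in K^{\cS}$, consider the subspace
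\[
V_{v,\varphi}=\{h\in\cH\mid \varphi M_v(h)=0\}.
\]
We look for a polynomial vanishing on all these subspaces.

We first show that $V_{v,\varphi}$ has codimension $\Lambda$. Let $s$ be the largest index with $\varphi_s\neq0$. The $\kappa$-th coordinate of $\varphi M_v(h)$ is a linear form in $h$ that vanishes on $\cH_e$ for $e>\kappa+s-r+1$. For $e=\kappa+s-r+1$, only the row $s$ contributes to its restriction to $\cH_e$, and this restriction is nonzero by Lemma \ref{periodic}(3). So the $\Lambda$ linear forms are independent.

Next we count the subspaces. The shift of indices by $P$ is an automorphism of each $\cH_e$. Therefore every element of $\cH$ has period $P\gamma$, where $\gamma=|GL_{r-\mu}(K)|\leq q^{r^2}$. It follows that $V_{v,\varphi}$ depends only on $\varphi$ and on $v$ modulo $P\gamma$. As $P\leq q$ and $|\cS|\leq r$, there are fewer than $q^{r^2+r+1}$ such subspaces.

Let $\nu=\dim\cH=(r-\mu)(D-r)$ and $\delta=q-r^2-1$. Then
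\[
r^2+1\leq\Lambda\leq\nu\leq r(4r^2+5r+3)\leq4(r+1)^3\leq q^{3/4}.
\]
The polynomials of degree at most $\delta$ in linear coordinates of $\cH$ form a space of dimension $\binom{\nu+\delta}{\delta}$. Requiring the restriction to one subspace $V_{v,\varphi}$ to be zero imposes at most $\binom{\nu-\Lambda+\delta}{\delta}$ linear conditions. We have
\[
\binom{\nu+\delta}{\delta}\Big/\binom{\nu-\Lambda+\delta}{\delta}
=\prod_{k=\nu-\Lambda+1}^{\nu}\frac{k+\delta}{k}
\geq\Bigl(\frac{\nu+\delta}{\nu}\Bigr)^{\Lambda}\geq q^{\Lambda/4}=q^{r^2+r+1}.
\]
Hence some nonzero polynomial $\Psi$ of degree at most $\delta$ vanishes on every $V_{v,\varphi}$. Since $\delta<q$, it takes a nonzero value by Lemma \ref{nonroot}.
\end{proof}

We now pass to inhomogeneous recurrences. Entries of a matrix with an index outside $\{1,\dots,n\}$ are understood to be zero.

\begin{proposition}\label{steering}
Every matrix in $J^r$ is conjugate, by an invertible diagonal matrix, to a matrix $A$ for which there is an array $\eta$ satisfying
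\begin{equation}\label{rec}
\sum_{a=\mu}^r c_a(i,e)\,\eta^{(e)}_{i+a}=A_{i,i+r+e}
\end{equation}
for all $i\in\mathbb Z$ and $r<e\leq D$, and such that every $M_v(\eta)$ has linearly independent rows.
\end{proposition}

\begin{proof}
We bring in the rows of the matrix one at a time, from the bottom to the top. For $b=n+1,n,\dots,1$, we construct a diagonal conjugate $A$ of the given matrix and an array $\eta$ such that:
\begin{itemize}
\item[(a)] the left side of \eqref{rec} equals $A_{i,i+r+e}$ for $i\geq b$, and is zero for $i<b$;
\item[(b)] there is $h\in\cH$ with $\Psi(h)\neq0$ that agrees with $\eta$ at all indices $k\leq b+r-1$;
\item[(c)] every $M_v(\eta)$ has linearly independent rows.
\end{itemize}
The case $b=1$ is the proposition. For $b=n+1$, we take $\eta=h$, where $h$ is any element of $\cH$ with $\Psi(h)\neq0$.

Suppose that $A$, $\eta$ and $h$ have been constructed for $b+1$. Since $c_\mu(i,e)\neq0$, backward recursion produces an array $\zeta$, vanishing at all indices $k>b+\mu$, such that
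\[
\sum_{a=\mu}^r c_a(i,e)\,\zeta^{(e)}_{i+a}=
\begin{cases}A_{b,b+r+e}&\text{if } i=b,\\ 0&\text{if } i\neq b.\end{cases}
\]
Let $h'\in\cH$ agree with $\zeta$ at the indices $b+\mu,\dots,b+r-1$. Both satisfy the homogeneous equations for $i<b$, so they agree at all indices $k\leq b+r-1$.

For $\lambda\in K\setminus\{0\}$, conjugate $A$ by the diagonal matrix with $\lambda$ in position $b$ and $1$ elsewhere. Since $A$ is strictly upper triangular, this multiplies row $b$ by $\lambda$ and does not change the rows below it. So the new matrix and the array $\eta+\lambda\zeta$ satisfy (a) for $b$. They satisfy (b) provided that $\Psi(h+\lambda h')\neq0$.

To obtain (c), we use \eqref{range} and distinguish three cases.
\begin{itemize}
\item If $v\leq b$, then $M_v(\eta+\lambda\zeta)=M_v(h+\lambda h')$. Its rows are independent whenever $\Psi(h+\lambda h')\neq0$.
\item If $v\geq b+r$, then $M_v(\eta+\lambda\zeta)=M_v(\eta)$, whose rows are independent.
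\item For each of the $r-1$ values $b<v<b+r$, choose a nonzero minor of order $|\cS|$ of $M_v(\eta)$. The same minor of $M_v(\eta+\lambda\zeta)$ is a polynomial in $\lambda$ of degree at most $r$.
\end{itemize}
The product of these $r-1$ minors and $\Psi(h+\lambda h')$ is a polynomial in $\lambda$ that does not vanish at $0$. Its degree is at most $q-r^2-1+r(r-1)\leq q-2$. Hence one of the $q-1$ nonzero elements of $K$ is not a root, and this value of $\lambda$ completes the inductive step.
\end{proof}

\section{Images of Multilinear Polynomials on $UT_n(K)$}

We are now in a position to prove the main result of the paper.

\begin{theorem}\label{main}
Let $f\in\KX$ be a multilinear polynomial of commutator-degree $r$, and suppose that $|K|\geq10(r+1)^4$. Then the image of $f$ on $UT_n(K)$ is $J^r$, for every $n$.
\end{theorem}

\begin{proof}
By Theorem \ref{infinite} and the remarks after it, we may assume that $K$ is finite and $r\geq1$, and we only need to show that each $A\in J^r$ is a value of $f$. We may also assume that $f$ is reduced and, by Lemma \ref{easy}, that $\Phi$ depends on $z_r$. So the notation and results of Section 4 apply.

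After conjugating $A$, we have an array $\eta$ as in Proposition \ref{steering}. For $0\leq e\leq r$, we also choose sequences $\eta^{(e)}$ satisfying \eqref{rec} for all $i\geq1$. This is possible because $c_r(i,e)\neq0$.

Let $\Delta_l=\sum_{i=1}^n d_i^{(l)}E_{i,i}$. Given $Y\in UT_n$ and $U\in J$, let $F=F(Y,U)$ be the value of $f$ under the following evaluation:
\begin{itemize}
\item $x_l\mapsto\Delta_l$, for $l\in L\setminus\{y\}$;
\item $x_t\mapsto\Delta_tU$, for $t\in T$;
\item $x_y\mapsto Y$.
\end{itemize}
The matrices $\Delta_tU$ have zero diagonal. So a sequence $\tau$ contributes to \eqref{path} only if it contains every element of $T$, and no other index except possibly $y$. Thus each contributing chain $i_0<\dots<i_k$ has exactly $r$ steps carrying an entry of $U$, and at most one step carrying an off-diagonal entry of $Y$. We call them $U$-steps and $Y$-steps.

Put $B=D+r$. We fix the entries near the diagonal as follows:
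\[
Y_{i,i+e}=\eta_i^{(e)}\ \ (0\leq e\leq D),\qquad U_{i,i+1}=1,\qquad U_{ik}=0\ \ (2\leq k-i\leq B).
\]
The other entries of $Y$ and $U$ above the diagonal will be called \emph{free}.

Consider a chain from $i$ to $i+r+e$, where $0\leq e\leq D$. If it contributes, all its $U$-steps have length one. For $e\geq1$ it therefore has a $Y$-step of length $e$, and the terms in which this step comes after $a$ of the $U$-steps add up to $c_a(i,e)\eta^{(e)}_{i+a}$. Hence
\[
F_{i,i+r+e}=\sum_{a=\mu}^r c_a(i,e)\,\eta^{(e)}_{i+a}=A_{i,i+r+e}.
\]
For $e=0$ the same formula follows from \eqref{der}, since $\Phi$ is linear in $y$. We conclude that $F_{ij}=A_{ij}$ for $j-i\leq B$, whatever the free entries are.

We now choose the free entries column by column. Column $j$ of $F$ depends only on the first $j$ columns of $Y$ and $U$. Assume that their first $j-1$ columns have been chosen. Grouping the chains by their last step, we obtain, for $i<j$,
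\begin{equation}\label{column}
F_{ij}=\sum_{k<j}H_{ik}Y_{kj}+\sum_{k<j}G_{ik}U_{kj},
\end{equation}
where the coefficients $H_{ik}$ and $G_{ik}$ depend only on the earlier columns and on the fixed entry $Y_{jj}$. We have to solve the linear equations $F_{ij}=A_{ij}$, for $1\leq i\leq j-B-1$, in the free unknowns
\[
Y_{kj}\quad(k\leq j-D-1),\qquad U_{kj}\quad(k\leq j-B-1).
\]

The coefficient $H_{ik}$ is a sum over chains from $i$ to $k$ consisting of $r$ $U$-steps. The coefficient $G_{ik}$ is a sum over chains from $i$ to $k$ with $r-1$ $U$-steps and at most one $Y$-step. This gives the following facts.
\begin{itemize}
\item[(i)] $H_{i,i+r}=C_r(d_i,\dots,d_{i+r};d_j)$, and $H_{ik}=0$ for every other $k\leq i+B$.
\item[(ii)] $G_{ik}=0$ for $k<i+r-1$.
\item[(iii)] Let $v\leq j-P$ and $v\equiv j\pmod P$. If $s\in\cS$, $v-s\geq1$ and $2r\leq\kappa\leq D$, then $U_{v+\kappa,j}$ is free and $G_{v-s,v+\kappa}=M_v(\eta)_{s,\kappa}$.
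\end{itemize}
To verify (iii), note first that $v+\kappa\leq j-P+D=j-B-1$. The distance from $i=v-s$ to $v+\kappa$ is $\kappa+s\leq B$. So the $r-1$ $U$-steps between them have length one, and there is a $Y$-step of length $e=\kappa+s-r+1$. Since $d_j=d_{i+s}$, the terms in which this step comes after $a$ of the $U$-steps add up to $g_a(i,e,s)\eta^{(e)}_{i+a}$. Summing over $a$ gives \eqref{M}.

We claim that the rows of our linear system are independent. Suppose not, and let $(\varphi_i)$ be the coefficients of a nontrivial dependence, with $\varphi_i=0$ outside $1\leq i\leq j-B-1$. Let $i_0$ be the least index with $\varphi_{i_0}\neq0$.

Take any $i$ with $i_0\leq i\leq i_0+D$ and $\varphi_i\neq0$. The unknown $Y_{i+r,j}$ is free, so $\sum_{i'\geq i_0}\varphi_{i'}H_{i',i+r}=0$. In this sum $i+r\leq i'+B$. By (i), only the term with $i'=i$ can be nonzero, and so
\[
C_r(d_i,\dots,d_{i+r};d_j)=0.
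\]
By Lemma \ref{periodic}(1), we have $i=v-s$ for some $s\in\cS$ and some $v\equiv j\pmod P$. Since $i_0\leq v<i_0+D+r<i_0+P$, the integer $v$ is the same for all such $i$. Moreover $v\leq i_0+r-1<j$, and thus $v\leq j-P$.

If $i>i_0+D$, then $i+r-1>v+D$, and (ii) gives $G_{i,v+\kappa}=0$ for all $\kappa\leq D$. Therefore, by (iii), the coefficients of the free unknowns $U_{v+\kappa,j}$ yield
\[
\sum_{s\in\cS}\varphi_{v-s}\,M_v(\eta)_{s,\kappa}=0\qquad(2r\leq\kappa\leq D).
\]
One of the numbers $\varphi_{v-s}$ is $\varphi_{i_0}\neq0$. This contradicts the independence of the rows of $M_v(\eta)$, and proves the claim.

Hence the system has a solution for each $j$. After the last column has been chosen, we have $F(Y,U)=A$.
\end{proof}

\begin{corollary}\label{degree}
If $|K|\geq(m+2)^4$, then Conjecture \ref{conj} holds for all $n$ and all multilinear polynomials of degree $m$ over $K$.
\end{corollary}

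\begin{proof}
Since $2r\leq m$, we have $10(r+1)^4\leq\frac{10}{16}(m+2)^4$.
\end{proof}

\section{Final Considerations}

We close with two results on fields that are too small for Theorem \ref{main}. The first concerns commutator-degree one, for which period two is enough. Recall that a multilinear polynomial is \emph{proper} if it becomes zero whenever one of its variables is replaced by $1$. Multilinear Lie polynomials of degree at least two are proper.

\begin{theorem}\label{one}
Let $f$ be a multilinear polynomial of commutator-degree $1$. If $|K|\geq3$, or if $f$ is proper, then $f(UT_n(K))=J$ for every $n$.
\end{theorem}

\begin{proof}
We may assume that $f$ is reduced; a proper polynomial already is. Write $T=\{t\}$. The set $L$ is not empty, since $m\geq2$. By linearity and \eqref{reduced},
\[
p_{(t)}(z_0,z_1)=c\prod_{l\in L}(z_1^{(l)}-z_0^{(l)}),\qquad c\in K\setminus\{0\}.
\]
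Lemma \ref{identities}(2) with $w=z_0$ shows that, for some $y\in L$, the polynomial $p=p_{(t,y)}$ satisfies $p(z_0,z_1,z_0)\neq0$. By Lemma \ref{identities}(1),
\[
p(z_0,z_1,z_1)=\pm p(z_1,z_0,z_0)=c\prod_{l\in L\setminus\{y\}}(z_1^{(l)}-z_0^{(l)}).
\]
So $R=p(z_0,z_1,z_0)\,p(z_1,z_0,z_1)\,p(z_0,z_1,z_1)$ is a nonzero polynomial. It is a cubic form in each pair $(z_0^{(l)},z_1^{(l)})$ with $l\in L\setminus\{y\}$, and it involves no other variables.

We claim that $R(d_0,d_1)\neq0$ for some $d_0,d_1\in K^m$. If $|K|\geq3$, the projective line over $K$ has at least four points, and a nonzero binary cubic form vanishes at no more than three of them. We can then specialize the pairs one at a time, keeping $R$ nonzero. If $f$ is proper, then $\sum_a\partial p/\partial z_a^{(l)}=0$ for every $l\in L\setminus\{y\}$. In this case each of the three factors of $R$ is a nonzero scalar multiple of $\prod_{l\in L\setminus\{y\}}(z_1^{(l)}-z_0^{(l)})$, and we take $d_0=(0,\dots,0)$ and $d_1=(1,\dots,1)$.

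Now put $d_{i+2}=d_i$, so that $p(d_i,d_{i+1},d_j)\neq0$ for all $i$ and $j$. Substitute $N$ for $x_t$, an unknown $Y\in UT_n$ for $x_y$, and $\sum_i d_i^{(l)}E_{i,i}$ for every other $x_l$. By \eqref{path} and Lemma \ref{identities}(1), for $i<j$ the entry $(i,j)$ of the result is $p(d_i,d_{i+1},d_j)Y_{i+1,j}$ plus a multiple of $Y_{i,j-1}$. Solving column by column, we obtain any element of $J$.
\end{proof}

The second result needs no hypothesis on the field or on the commutator-degree.

\begin{theorem}\label{two}
Let $K$ be any field and let $f$ be a multilinear polynomial of commutator-degree $r$. Then $f(UT_n(K))+f(UT_n(K))=J^r$ for every $n$.
\end{theorem}

\begin{proof}
We may assume that $r\geq1$. Given vectors $d_i\in K^m$, let $\Delta_l=\sum_i d_i^{(l)}E_{i,i}$. Substituting $\Delta_l$ for $x_l$ if $l\in L$, and $\Delta_lN$ if $l\in T$, we obtain the value $\sum_i\Phi(d_i,\dots,d_{i+r})E_{i,i+r}$. By Lemma \ref{windows}, every matrix supported on the $r$-th diagonal is a value of $f$. In particular, so is $N^r$.

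Let $e\geq1$, let $A\in N^r+J^{r+e}$, and let $Z$ be supported on the $e$-th diagonal. Then
\[
(1+Z)A(1+Z)^{-1}\equiv A+[Z,N^r]\pmod{J^{r+e+1}}.
\]
The entry $(i,i+r+e)$ of $[Z,N^r]$ is $Z_{i,i+e}-Z_{i+r,i+r+e}$, and these differences can be prescribed arbitrarily. So $A$ is conjugate to an element of $N^r+J^{r+e+1}$. It follows that every element of $N^r+J^{r+1}$ is conjugate to $N^r$, and hence is a value of $f$. Finally, each element of $J^r$ is the sum of an element of $N^r+J^{r+1}$ and a matrix supported on the $r$-th diagonal.
\end{proof}

Our results do not decide Conjecture \ref{conj} when $r\geq2$ and $|K|<10(r+1)^4$, nor for polynomials that are not proper when $r=1$ and $|K|=2$. When $n$ is small compared with $r$, the hypotheses of \cite{LW, LC} are weaker than that of Theorem \ref{main}. We have not optimized the bound, but our method requires a field that grows with $r$, both in Lemma \ref{periodic} and in Lemma \ref{Psi}. This leads to the following intermediate question.

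\begin{problem}
Is there an absolute constant $q_0$ such that Conjecture \ref{conj} holds, for all $n$ and all multilinear polynomials, over every field with at least $q_0$ elements?
\end{problem}

\end{document}
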